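\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\N}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wh}{\widetilde{H}}
\newcommand{\sm}{\setminus}
\newcommand{\up}[1]{\nearrow_{#1}}
\newcommand{\sx}[1]{\langle #1\rangle}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hdepth}{hdepth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Stable chordality and a characterization of\\ componentwise linear ideals}
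\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bigdeli and Faridi proved that chordal simplicial complexes have componentwise linear Stanley-Reisner ideals over every field. The converse is false. We call a square-free monomial ideal \emph{stably chordal} if it becomes chordal after multiplication by enough new variables, and prove that this happens exactly when the Alexander dual of its Stanley-Reisner complex is sequentially homotopy Cohen-Macaulay.

This leads to an exact criterion: $I$ is componentwise linear over every field if and only if an explicit ideal $I^\sharp$ is stably chordal. There is a version for each characteristic. For ideals generated in degrees at most four, $I$ itself can be used in place of $I^\sharp$. We also determine which complexes have shelling extenders, disproving a conjecture of Doolittle, Goeckner and Lazar.
\end{abstract}

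\section*{Introduction}

By Fr\"oberg's theorem~\cite{Fr}, a square-free quadratic monomial ideal has a linear resolution exactly when an associated graph can be dismantled one simplicial vertex at a time. The search for such an elimination procedure in higher degrees led Bigdeli, Yazdan Pour and Zaare-Nahandi~\cite{BYZ} to chordal clutters. Bigdeli and Faridi~\cite{BF} identified the procedure with Wegner's $d$-collapsing~\cite{We}, and proved that the Stanley-Reisner ideal of a chordal complex is componentwise linear over every field \cite[Theorem~4.6]{BF}. The dunce hat shows that the converse fails \cite[Example~4.7]{BF}. Exact criteria for linearity exist in terms of cycles and homology~\cite{CF,ANS}, but to our knowledge none was known in terms of eliminations.

The gap is substantial. Matou\v{s}ek and Tancer~\cite{MT} showed that the least $d$ for which a complex is $d$-collapsible can exceed the regularity of its Stanley-Reisner ring by an arbitrary amount. Benedetti and Bolognini~\cite{BB} answered \cite[Question~6.3]{BF} by finding non-chordal complexes with shellable Alexander duals. In 2026 Bolognini and Sentinelli~\cite{BS} disproved even Simon's conjecture, which asserted that a shelling of a pure complex can always be continued to a skeleton of the simplex on the same vertices. On the other hand Oh~\cite{Oh}, extending work of Ghosal et al.~\cite{Gh}, proved that a shellable $d$-dimensional complex can be completed in this way if $d-2$ new vertices are allowed. This is the earlier result closest to ours, and it has shellability as its hypothesis.

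In this paper we also allow new vertices, and we determine exactly which ideals then become chordal. Adding new vertices to the ground set of the dual complex amounts to multiplying the ideal by new variables, which only shifts its minimal free resolution. For a square-free monomial ideal $I$ in $n$ variables, we:

\begin{itemize}
\item show that $I$ is stably chordal if and only if $\N(I)^\vee$ is sequentially homotopy Cohen-Macaulay, which weakens the hypothesis and strengthens the conclusion of the theorem of Bigdeli and Faridi (Theorem~\ref{t:stable});

\item show that if $I$ is generated in degree $d+1$, then it has a linear resolution over every field if and only if
$$I\cdot(y_1\cdots y_n,\ z_1\cdots z_n)$$
is stably $(d+2n-1)$-chordal (Theorem~\ref{t:main}(b));

\item characterize componentwise linearity in the same way, both over all fields and in each characteristic (Theorem~\ref{t:main}(c));

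\item express the regularity of $I$ as a collapsibility number, up to an explicit shift (Theorem~\ref{t:main}(a));

\item show that if $I$ is generated in degrees at most four, then it is componentwise linear over every field if and only if it is stably chordal (Theorem~\ref{t:four});

\item characterize the complexes with shelling extenders, and disprove \cite[Conjecture~7.2]{DGL} (Corollary~\ref{c:extender}).
\end{itemize}

These results rest on Theorem~\ref{t:completion}, a version of Whitehead's theorem on collapses and expansions that controls all links at once. It is similar in spirit to the theorem of Adiprasito and Benedetti~\cite{AB} that contractible complexes become collapsible after taking a product with a cube. We do not obtain an explicit bound on the number of new variables. A computable bound exists in Theorem~\ref{t:main}, and none exists in Theorem~\ref{t:stable} (Remark~\ref{r:bound}).

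\section{Basic definitions}

All simplicial complexes are finite. A complex on a ground set $V$ need not use every element of $V$, and the {\bf void complex} $\emptyset$ is different from $\{\emptyset\}$. We write $\sx{G}$ for the simplex on a set $G$, $X*Y$ for a join, $c*X$ for a cone with apex $c$, and $X_{\le k}$ for the complex of faces of $X$ with at most $k$ elements. For $R\subseteq G$ we put $[R,G]=\{F: R\subseteq F\subseteq G\}$.

Throughout, $|V|=n$, and $I$ is a nonzero proper square-free monomial ideal of $K[x_v:v\in V]$, where $K$ is a field. Put $x_F=\prod_{v\in F}x_v$. The ideal $I_{[j]}$ is generated by the square-free monomials of degree $j$ in $I$, and $I_{\le j}$ by the monomials of degree at most $j$ in $I$. The {\bf Stanley-Reisner complex} of $I$ and its {\bf Alexander dual} are
$$\N(I)=\{F\subseteq V: x_F\notin I\},\qquad X(I)=\N(I)^\vee=\{\sigma\subseteq V: x_{V\sm\sigma}\in I\}.$$
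The nonvoid complexes $X(I_{[j]})$ are the pure skeletons of $X(I)$. If $J$ is an ideal in variables disjoint from those of $I$, then the definitions give
\begin{equation}\label{e:dual}
X(IJ)=X(I)*X(J),\qquad X(I_{[j]})=X(I_{\le j})_{\le n-j}.
\end{equation}

\begin{Definition}[\bf $d$-collapsible and chordal complexes \cite{We,BF}]
A face $E$ of a complex $\Gamma$ is {\bf free} if it lies in a unique facet $F$, possibly $F=E$. If $|E|\le d$, the removal of $[E,F]$ is an {\bf elementary $d$-collapsing}. The complex is {\bf $d$-collapsible} if such steps reduce it to $\emptyset$. The least such $d\geq 0$ is the {\bf collapsibility number} $\col(\Gamma)$.

For $d\ge1$, the {\bf $d$-closure} of $\Gamma$ consists of the subsets of $V$ all of whose $(d+1)$-subsets are in $\Gamma$. A {\bf simplicial deletion} removes from a $d$-closure the faces that properly contain a chosen free face with $d$ elements. The complex $\Gamma$ is {\bf $d$-chordal} if simplicial deletions reduce its $d$-closure to $\sx{V}_{\le d}$. It is {\bf chordal} if it is $d$-chordal for all $d\ge1$.
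\end{Definition}

By \cite[Theorem~3.4 and Lemma~4.1(a)]{BF},
\begin{equation}\label{e:BF}
\N(I)\text{ is $d$-chordal}\iff \N(I_{[d+1]})\text{ is $d$-collapsible}.
\end{equation}
Since $\N(I_{[1]})$ is a simplex, \eqref{e:BF} also holds for $d=0$ if we call every complex $0$-chordal, as we shall.

A nonvoid complex is $(-1)$-connected if it has a vertex. Being $\ell$-connected is no condition when $\ell\le-2$.

\begin{Definition}[\bf depth and homotopy depth]
Let $X$ be nonvoid, and let $\Lambda$ be $\ZZ$ or a field.
\begin{itemize}
\item $\depth_\Lambda X$ is the largest $k$ such that $\wh_i(\link_X\sigma;\Lambda)=0$ for all $\sigma\in X$ and all $i\le k-|\sigma|-2$.
\item $\hdepth X$ is the largest $k$ such that $\link_X\sigma$ is $(k-|\sigma|-2)$-connected for all $\sigma\in X$.
\end{itemize}
A pure complex whose facets have $k$ elements is {\bf Cohen-Macaulay over $\Lambda$} if $\depth_\Lambda X=k$, and {\bf homotopy Cohen-Macaulay} if $\hdepth X=k$. A complex is {\bf sequentially homotopy Cohen-Macaulay} if all its pure skeletons are homotopy Cohen-Macaulay~\cite{BWW}.
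\end{Definition}

We have $\hdepth X\le\depth_\ZZ X=\min_K\depth_KX$. All these numbers are at most the size of the smallest facet, and for a simplex they equal its number of vertices. Hochster's formula \cite[Corollary~1.40]{MS} gives the regularity of $I$ over a field $\Lambda$ as
$$\reg_\Lambda I=n-\depth_\Lambda X(I).$$
We use the same notation for $\Lambda=\ZZ$, so that $\reg_\ZZ I=\max_K\reg_KI$. Likewise, an ideal has a linear resolution, or is componentwise linear, {\bf over $\ZZ$} if this is so over every field.

Herzog and Hibi~\cite{HH} proved that $I$ is componentwise linear if and only if every nonzero $I_{[j]}$ has a linear resolution. Thus $I$ is componentwise linear over $\Lambda$ if and only if
\begin{equation}\label{e:CWL}
\depth_\Lambda X(I_{[j]})\ge n-j\quad\text{whenever } I_{[j]}\neq0.
\end{equation}

\section{Stable chordality}

For $m\ge0$, let $W_m$ be a set of $m$ new elements, and let $u_m$ be the product of the corresponding new variables. The complex $\N(u_mI)$ is taken on $V\cup W_m$. Note that $X(u_mI)=X(I)$; only the ground set has changed.

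\begin{Definition}[\bf stably chordal ideal]
The ideal $I$ is {\bf stably $d$-chordal} if $\N(u_mI)$ is $(d+m)$-chordal for some $m\ge0$. It is {\bf stably chordal} if $\N(u_mI)$ is chordal for some $m\ge0$.
\end{Definition}

We will work on the dual side, where collapsings become generalized shelling steps. A related correspondence is used by Dochtermann~\cite{Do}.

\begin{Definition}[\bf $k$-expansion]
An inclusion of complexes $A\subset A'$ is an {\bf elementary $k$-expansion} if $A'\sm A=[R,G]$ for some $R\subseteq G$ with $|G|>k$. We allow $R=G$, and we allow $G$ to contain new vertices. We write $A\up{k}B$, and call $B$ a {\bf $k$-expansion} of $A$, if $B$ is obtained from $A$ by finitely many such steps.
\end{Definition}

\begin{Lemma}\label{l:dictionary}
\begin{itemize}
\item[\rm(a)] A complex $\Gamma$ on $V$ is $d$-collapsible if and only if $\Gamma^\vee\up{n-d-1}\sx{V}$.
\item[\rm(b)] If $I_{[j]}\ne0$, then $\N(u_mI)$ is $(j+m-1)$-chordal if and only if $X(I_{[j]})\up{n-j}\sx{V\cup W_m}$. If this holds for $m$, it holds for $m+1$.
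\item[\rm(c)] $I$ is stably chordal if and only if it is stably $(j-1)$-chordal whenever $I_{[j]}\neq 0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Removing $[E,F]$ from $\Gamma$ leaves a complex exactly when $F$ is the unique facet containing $E$. The removal adds $[V\sm F,V\sm E]$ to $\Gamma^\vee$, and $|E|\le d$ means $|V\sm E|>n-d-1$.

(b) Since $(u_mI)_{[j+m]}=u_mI_{[j]}$, the equivalence follows from \eqref{e:BF} and Part~(a). For the last claim, add the interval $[W_{m+1}\sm W_m,\,V\cup W_{m+1}]$.

(c) The nonzero square-free components of $u_mI$ are the finitely many nonzero ideals $u_mI_{[j]}$. A zero component imposes no condition in \eqref{e:BF}, since its complex is a simplex. By Part~(b), one value of $m$ serves for all $j$.
\end{proof}

\section{$k$-expansions}

In this section we determine which complexes have a simplex as a $k$-expansion. Let $k\ge0$.

\begin{Definition}[\bf $k$-built and $k$-completable complexes]
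A complex $Y$ is {\bf $k$-built} if $\emptyset\up{k-1}Y$. A nonvoid complex $X$ is {\bf $k$-completable} if $X\up{k}Y$ for some $k$-built $Y$.
\end{Definition}

For example, a pure shellable complex whose facets have $k$ elements is $k$-built. Any $k$-expansion of a $k$-built complex is $k$-built. The coning argument in Parts~(c) and (e) below is a simple form of the one in \cite{Gh,Oh}.

\begin{Lemma}\label{l:basic}
Let $c$ denote a new vertex.
\begin{itemize}
\item[\rm(a)] If $A\up{k}B$ and $D$ is a complex with $D\cap B=A$, then $D\up{k}D\cup B$.
\item[\rm(b)] If $A\up{\ell}B$, then $c*A\up{\ell+1}c*B$. Hence a cone over a $k$-built (respectively $k$-completable) complex is $(k+1)$-built (respectively $(k+1)$-completable).
\item[\rm(c)] If $Y$ is $k$-built, then $Y\up{k}c*Y$.
\item[\rm(d)] $X_{\le k}\up{k}X$ for every complex $X$.
\item[\rm(e)] If $Y$ is a nonvoid $k$-built complex on $V$ and $m\ge k$, then $Y\up{k}\sx{V\cup W_m}$.
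\end{itemize}
\end{Lemma}

\begin{proof}
For (a), add the same intervals to $D$. For (b), replace each $[R,G]$ by $[R,G\cup c]$. For (c), replace each interval $[R,G]$ used in building $Y$ by $[R\cup c,G\cup c]$. For (d), add the missing faces one at a time, in order of increasing size.

For (e), Parts~(b) and (c) give $Y\up{k}\sx{W_m}*Y$. Now run through the nonfaces $\sigma\subseteq V$ of $Y$ in order of increasing size, and add $[\sigma,\sigma\cup W_m]$. Since $\sigma\ne\emptyset$, we have $|\sigma\cup W_m|>k$.
\end{proof}

\begin{Lemma}\label{l:depth}
If $X$ is nonvoid and $X\up{k}X'$, then $\hdepth X\ge k$ if and only if $\hdepth X'\ge k$. The same holds for $\depth_\Lambda$.
\end{Lemma}

\begin{proof}
We may assume $X'\sm X=[R,G]$ with $|G|>k$. A new face $\sigma$ has link $\sx{G\sm\sigma}$. This is contractible unless $\sigma=G$, and no condition is imposed at $G$.

Let $\sigma\in X$. If $\sigma\not\subseteq G$, its link does not change. If $\sigma\subseteq G$, then $R\not\subseteq\sigma$, and the link gains the interval $[R\sm\sigma,G\sm\sigma]$. If this interval has more than one element, the new link collapses onto the old one. Otherwise we have attached one cell, of dimension $|G|-|\sigma|-1\ge k-|\sigma|$. In both cases homotopy and homology in degrees at most $k-|\sigma|-2$ are unchanged.
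\end{proof}

Two expansions of one complex may compete for the same faces. The next lemma removes this difficulty. Its proof adapts the familiar fact that stellar subdivision preserves shellability~\cite{PB}.

\begin{Lemma}\label{l:fresh}
Let $X$ be $k$-completable, and let $D\supseteq X$ be any complex. Then there is a $k$-built complex $Y$ with $X\up{k}Y$ and $Y\cap D=X$.
\end{Lemma}

\begin{proof}
For a nonempty set $\tau$ and a new vertex $c$, consider the stellar subdivision
$$\sd A=\{\rho\in A:\tau\not\subseteq\rho\}\ \cup\ \{\rho\cup c:\tau\not\subseteq\rho,\ \rho\cup\tau\in A\}.$$
Note that $\sd A=A$ if $\tau\notin A$. We claim that $A\up{\ell}A'$ implies $\sd A\up{\ell}\sd A'$, for every $\ell$.

We may assume $A'\sm A=[R,G]$. If $\tau\not\subseteq G$, then $\sd A'\sm\sd A=[R,G]$. Otherwise write $\tau=\{v_1,\dots,v_b\}$ with $\tau\cap R=\{v_1,\dots,v_a\}$. The faces of $\sd A'\sm\sd A$ come from the sets $\rho\subseteq G$ with $\tau\not\subseteq\rho$: they are the sets $\rho$ with $R\subseteq\rho$, and the sets $\rho\cup c$ with $R\sm\tau\subseteq\rho$. Each of them lies in one of the faces $G_i=(G\sm v_i)\cup c$ of $\sd A'$. Add the simplices $\sx{G_1},\dots,\sx{G_b}$ to $\sd A$ in this order. The faces added at step $i$ contain $v_1,\dots,v_{i-1}$ and omit $v_i$, so they form the interval
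\begin{align*}
&[(R\sm\tau)\cup\{c,v_1,\dots,v_{i-1}\},\,G_i] &&\text{if } i\le a,\\
&[R\cup\{v_1,\dots,v_{i-1}\},\,G_i] &&\text{if } i>a.
\end{align*}
Since $|G_i|=|G|$, the claim follows.

Now take any $k$-built $Y$ with $X\up{k}Y$, and suppose there is a face $\tau\in(Y\cap D)\sm X$. Then $\tau\neq\emptyset$, and we subdivide at $\tau$ using a vertex $c$ outside $Y\cup D$. By the claim, $\sd Y$ is $k$-built and $X=\sd X\up{k}\sd Y$. Moreover $\sd Y\cap D\subsetneq Y\cap D$. After finitely many such steps we have $Y\cap D=X$.
\end{proof}

\begin{Proposition}\label{p:invariance}
Let $X$ be nonvoid.
\begin{itemize}
\item[\rm(a)] If $X\up{k}X'$, then $X$ is $k$-completable if and only if $X'$ is.
\item[\rm(b)] If $L\subseteq X$ is $k$-completable and $c$ is a new vertex, then $X$ and $X\cup(c*L)$ have a common $k$-expansion.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) If $X'$ is $k$-completable, then so is $X$, by definition. Conversely, Lemma~\ref{l:fresh} gives a $k$-built $Y$ with $X\up{k}Y$ and $Y\cap X'=X$. By Lemma~\ref{l:basic}(a), $X'\cup Y$ is a $k$-expansion of both $Y$ and $X'$. The first fact shows that it is $k$-built, and the second then shows that $X'$ is $k$-completable.

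(b) Put $X'=X\cup(c*L)$. Choose a $k$-built $Y$ with $L\up{k}Y$ and $Y\cap X'=L$. In particular $Y\cap X=L$, and $c$ is not a vertex of $Y$. By Lemma~\ref{l:basic}(a) and (c),
$$X\up{k}X\cup Y\up{k}X\cup(c*Y).$$
Also $c*L\up{k}c*Y$ and $X'\cap(c*Y)=c*L$, so $X'\up{k}X\cup(c*Y)$.
\end{proof}

For $t\geq 1$, the {\bf inflation} $X[t]$ consists of the subsets of $V\times\{1,\dots,t\}$ whose projections to $V$ are faces of $X$. We record two of its properties.
\begin{itemize}
\item[(I1)] $X[t]$ is obtained from $X\cong X\times\{1\}$ by adding the remaining vertices $(v,i)$ one at a time, each as the apex of a cone over the current star of $(v,1)$. In particular $X[t]$ is homotopy equivalent to $X$.
\item[(I2)] If $\tau\in X[t]$ and $0<|\tau|<t$, then the link of $\tau$ is a cone. Indeed, any $(v,i)\notin\tau$ with $v$ in the projection of $\tau$ is an apex.
\end{itemize}
Shellings are lifted to inflations in \cite{BS,Oh}. We need to lift ordinary collapses, of any dimension.

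\begin{Lemma}\label{l:inflate}
Let $k\geq1$, and let $A\subset A'$ be complexes with $A'\sm A=[R,G]$ and $R\ne\emptyset$. If $R\neq G$ or $|G|>k$, then $A[k]\up{k}A'[k]$.
\end{Lemma}

\begin{proof}
The new faces are the subsets of $G\times\{1,\dots,k\}$ whose projections contain $R$. For such a face and for $v\in R$, let $f(v)$ be the least $i$ such that $(v,i)$ is in the face. The faces with a given function $f$ form the interval $[R_f,G_f]$, where
\begin{align*}
R_f&=\{(v,f(v)):v\in R\},\\
G_f&=\{(v,i): v\in R,\ i\ge f(v)\}\cup\big((G\sm R)\times\{1,\dots,k\}\big).
\end{align*}
Add these intervals in order of decreasing $\sum_v f(v)$. A subset of $G_f$ that does not contain $R_f$ lies in $A[k]$ or in an earlier interval, so each step yields a complex. Finally, $|G_f|\ge|R|+k|G\sm R|>k$.
\end{proof}

We will use the following theorem of Whitehead~\cite{Wh1,Wh2}: \emph{two simply connected finite simplicial complexes of the same homotopy type are related, up to isomorphism, by a finite sequence of elementary collapses and their inverses.} Here an elementary collapse removes an interval $[R,G]$ with $R\neq\emptyset$ and $|G\sm R|=1$.

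\begin{Theorem}[\bf Homotopy depth is detected by expansions]\label{t:completion}
Let $X$ be a nonvoid complex on $V$, and let $k\ge0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\hdepth X\ge k$;
\item[\rm(ii)] $X$ is $k$-completable;
\item[\rm(iii)] $X\up{k}\sx{V\cup W_m}$ for all sufficiently large $m$.
\end{itemize}
\end{Theorem}

\begin{proof}
For (ii)$\Rightarrow$(iii), apply Lemma~\ref{l:basic}(e) to a $k$-built $k$-expansion of $X$. The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{l:depth}.

We prove (i)$\Rightarrow$(ii) by induction on $k$. By Lemmas~\ref{l:basic}(d) and \ref{l:depth} and Proposition~\ref{p:invariance}(a), we may assume $X=X_{\le k}$. For $k=0,1,2$ the complex $X$ is, respectively, $\{\emptyset\}$, a nonempty set of points, or a connected graph with at least one edge. Each of these is $k$-built. So let $k\ge3$.

\medskip
\noindent\emph{Step 1: $X$ is $k$-completable if $X[k]$ is.}
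Consider a step $A\subset A'=A\cup(c*L)$ in (I1), where $L=v*\link_Av$ is the star of a vertex $v$. Suppose $\hdepth A\ge k$. Then $\hdepth(\link_Av)\ge k-1$, so $\link_Av$ is $(k-1)$-completable by induction. By Lemma~\ref{l:basic}(b), $L$ is $k$-completable. Hence $A$ and $A'$ have a common $k$-expansion, by Proposition~\ref{p:invariance}(b).

It follows from Lemma~\ref{l:depth} that $\hdepth A'\ge k$, and from Proposition~\ref{p:invariance}(a) that $A$ is $k$-completable if and only if $A'$ is. Starting with $A=X$, we can therefore apply this argument to every step from $X$ to $X[k]$.

\medskip
\noindent\emph{Step 2: $X[k]$ is $k$-completable.}
The complex $X$ is $(k-2)$-connected and has dimension at most $k-1$, where $k\ge3$. So it is simply connected and homotopy equivalent to a wedge of $(k-1)$-spheres. Let $B$ be a wedge of the same number of boundaries of $k$-dimensional simplices, or a point if this number is zero. Whitehead's theorem joins $X$ to $B$ by elementary collapses and their inverses. We continue from $B$ by filling in its $k$-dimensional simplices and then collapsing the result to a point.

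Each step of this sequence, read from the smaller complex to the larger one, satisfies the hypotheses of Lemma~\ref{l:inflate}. By that lemma and Proposition~\ref{p:invariance}(a), $X[k]$ is $k$-completable if and only if the inflation of a point is. The latter is a simplex with $k$ vertices, which is $k$-built.
\end{proof}

\section{Applications to monomial ideals}

We now translate Theorem~\ref{t:completion} back to ideals.

\begin{Theorem}[\bf Stably chordal is equivalent to sequentially homotopy Cohen-Macaulay]\label{t:stable}
Let $I$ be a nonzero proper square-free monomial ideal in $n$ variables.
\begin{itemize}
\item[\rm(a)] If $I_{[j]}\ne0$, the following are equivalent: $I$ is stably $(j-1)$-chordal; $X(I_{[j]})$ is homotopy Cohen-Macaulay; $\hdepth X(I_{\le j})\ge n-j$.
\item[\rm(b)] $I$ is stably chordal if and only if $\N(I)^\vee$ is sequentially homotopy Cohen-Macaulay.
\item[\rm(c)] If $I$ is stably chordal, then it is componentwise linear over every field.
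\end{itemize}
\end{Theorem}

\begin{proof}
(a) The facets of $X(I_{[j]})$ have $n-j$ elements. So the first two conditions are equivalent by Lemma~\ref{l:dictionary}(b) and Theorem~\ref{t:completion}. The last two are equivalent by \eqref{e:dual} and Lemmas~\ref{l:basic}(d) and \ref{l:depth}.

(b) This follows from Part~(a) and Lemma~\ref{l:dictionary}(c).

(c) This follows from Part~(b) and \eqref{e:CWL}.
\end{proof}

\begin{Example}\label{x:poincare}
Let $X(I)$ be the $16$-vertex triangulation of the Poincar\'e homology $3$-sphere~\cite{BL}. It is Cohen-Macaulay over $\ZZ$, so $I$ has a $12$-linear resolution over every field. It is not simply connected, so $\hdepth X(I)=2$ and $I$ is not stably chordal.
\end{Example}

By Hurewicz's theorem, fundamental groups of links are the only obstruction to the converse of Theorem~\ref{t:stable}(c). We remove them by multiplying $I$ by an ideal that depends only on $n$ and the coefficients.

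\begin{Definition}[\bf the ideals $J$ and $I^\sharp$]\label{d:test}
Let $\Lambda$ be $\ZZ$ or $\FF_p$.
\begin{itemize}
\item If $\Lambda=\ZZ$, let $P$ consist of two points, and put $e=0$.
\item If $\Lambda=\FF_p$, let $P$ be a fixed triangulation of a circle with a disc attached by a map of degree $p$, and put $e=1$.
\end{itemize}
Let $M=P[n+e]$, let $s$ be its number of vertices, and put $r=s-e-1$. Let $J$ be the ideal in $s$ new variables with $X(J)=M$. Finally, set
$$I^\sharp=\sum_{g}\,(gJ)_{[\deg g+r]},$$
where $g$ runs over the minimal monomial generators of $I$.
\end{Definition}

For $\Lambda=\ZZ$ we simply have
$$J=(y_1\cdots y_n,\ z_1\cdots z_n),\qquad r=2n-1.$$
In every case the facets of $M$ have at least $e+1$ elements, so $J$ is generated in degrees at most $r$.

\begin{Lemma}\label{l:join}
With this notation, $\hdepth X(IJ)=\depth_\Lambda X(I)+e+1$.
\end{Lemma}

\begin{proof}
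Put $X=X(I)$, so that $X(IJ)=X*M$. By (I1), the only nonzero reduced integral homology group of $M$ is $\wh_e(M;\ZZ)=\Lambda$. The K\"unneth formula for joins gives, for every nonvoid complex $A$ and all $i$,
$$\wh_{i+e+1}(A*M;\ZZ)\cong\wh_i(A;\Lambda).$$
We claim that for every integer $\ell$,
\begin{equation}\label{e:join}
A*M\text{ is $(\ell+e+1)$-connected}\iff\wh_i(A;\Lambda)=0\text{ for all }i\le\ell.
\end{equation}
By Hurewicz's theorem, we only need to check that the right-hand side makes $A*M$ simply connected when $\ell+e+1\ge1$. If $e=0$, then $A$ is connected and $M$ has a vertex. If $e=1$, then $A$ has a vertex and $M$ is connected. In both cases the join is simply connected.

For $\sigma\in X$, the link of $\sigma$ in $X*M$ is $(\link_X\sigma)*M$. Apply \eqref{e:join} with $\ell=k-|\sigma|-2$. It shows that the conditions for $\hdepth(X*M)\ge k+e+1$ at the faces of $X$ hold if and only if $\depth_\Lambda X\ge k$. This gives the inequality ``$\le$''.

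Now let $k=\depth_\Lambda X$. Since $I$ is proper, $k\le n-1$. It remains to check the faces $\sigma\cup\tau$ with $\sigma\in X$ and $\emptyset\ne\tau\in M$. If $|\tau|<n+e$, the link is a cone by (I2). Otherwise $|\sigma\cup\tau|\ge k+e+1$, and no condition is imposed.
\end{proof}

\begin{Theorem}[\bf Chordality characterizes componentwise linear ideals]\label{t:main}
Let $I$ be a nonzero proper square-free monomial ideal in $n$ variables. Let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $J$, $r$ and $I^\sharp$ be as in Definition~\ref{d:test}.
\begin{itemize}
\item[\rm(a)] For all $m\geq 0$ we have
$$\col\big(\N(u_mIJ)\big)\ \ge\ \reg_\Lambda I+r+m-1,$$
with equality for all sufficiently large $m$.
\item[\rm(b)] If $I$ is generated in degree $d+1$, then $I$ has a linear resolution over $\Lambda$ if and only if $IJ$ is stably $(d+r)$-chordal.
\item[\rm(c)] $I$ is componentwise linear over $\Lambda$ if and only if $I^\sharp$ is stably chordal.
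\end{itemize}
The case $\Lambda=\ZZ$ characterizes these properties over all fields, and the case $\Lambda=\FF_p$ does so in characteristic $p$. In characteristic zero, each property holds if and only if the criterion for $\FF_p$ holds for some prime $p$.
\end{Theorem}

\begin{proof}
(a) By Lemma~\ref{l:join}, the complex $X(IJ)$ has homotopy depth $h=n-\reg_\Lambda I+e+1$. The ground set of $\N(u_mIJ)$ has $n+s+m$ elements. By Lemma~\ref{l:dictionary}(a), this complex is $d$-collapsible exactly when the full simplex is an $(n+s+m-d-1)$-expansion of $X(IJ)$. By Lemma~\ref{l:depth}, this forces
$$d\ \ge\ n+s+m-1-h\ =\ \reg_\Lambda I+r+m-1.$$
By Theorem~\ref{t:completion}, this value of $d$ is attained for all large $m$.

(b) Let $j\le n$ satisfy $I_{\le j}\ne0$. The ideal $I_{\le j}J$ is generated in degrees at most $j+r$, and it lies in a ring with $n+s$ variables. Note that $n+s-(j+r)=n-j+e+1$. By Theorem~\ref{t:stable}(a) and Lemma~\ref{l:join},
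\begin{equation}\label{e:key}
I_{\le j}J\text{ is stably $(j+r-1)$-chordal}\iff\depth_\Lambda X(I_{\le j})\ge n-j.
\end{equation}
For $j=d+1$ the right-hand side says $\reg_\Lambda I\le d+1$, which proves (b).

(c) We first show that for every $j$,
$$(I^\sharp)_{[j+r]}=(I_{\le j}J)_{[j+r]}.$$
A generator of $I^\sharp$ of degree at most $j+r$ lies in $gJ$ with $\deg g\le j$, which gives one inclusion. Conversely, let $f$ be a square-free monomial of degree $j+r$ in $I_{\le j}J$. Then $f$ is divisible by $gg'$, where $g$ and $g'$ are minimal generators of $I$ and $J$, with $\deg g\le j$ and $\deg g'\le r$. So some multiple of $gg'$ of degree $\deg g+r$ divides $f$, and $f\in I^\sharp$.

By \eqref{e:BF}, stable $(j+r-1)$-chordality depends only on this component. If $j>n$ and the component is nonzero, then the facets of its dual complex have $n-j+e+1\le1$ elements. Such a complex is homotopy Cohen-Macaulay, so these components impose no condition. By Lemma~\ref{l:dictionary}(c) and \eqref{e:key}, the ideal $I^\sharp$ is therefore stably chordal if and only if $\depth_\Lambda X(I_{\le j})\ge n-j$ for all $j\le n$ with $I_{\le j}\neq0$. By \eqref{e:dual} and Lemmas~\ref{l:basic}(d) and \ref{l:depth}, this is condition \eqref{e:CWL}.

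Finally, $\depth_KX$ depends only on the characteristic of $K$. By the universal coefficient theorem $\depth_{\FF_p}X\le\depth_{\mathbb Q}X$, with equality for all but finitely many $p$. This gives the last assertions.
\end{proof}

\subsubsection*{Cohen-Macaulay properties and shelling extenders}

Let $X$ be pure of dimension $d$. Following Doolittle, Goeckner and Lazar~\cite{DGL}, a {\bf shelling extender} for $X$ is a pure shellable $d$-dimensional complex $Y\supseteq X$ such that the pair $(Y,X)$ is shellable. The last condition means that the facets of $Y$ outside $X$ can be added one at a time, with the new faces forming an interval at each step. They conjectured that a shelling extender exists whenever $\depth_KX\ge d$ for all fields $K$ \cite[Conjecture~7.2]{DGL}.

\begin{Corollary}[\bf Existence of shelling extenders]\label{c:extender}
A pure $d$-dimensional complex $X$ on $V$ has a shelling extender if and only if $\hdepth X\ge d$. In that case the $d$-skeleton of $\sx{V\cup W_m}$ is one for all large $m$. In particular, every triangulation of the Poincar\'e homology sphere is a counterexample to the conjecture.
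\end{Corollary}

\begin{proof}
If $Y$ is a shelling extender, then $X\up{d}Y$ and $Y$ is $d$-built. So $\hdepth X\ge d$ by Theorem~\ref{t:completion}.

Conversely, if $\hdepth X\ge d$, then $X\up{d}\sx{V\cup W_m}$ for large $m$. Restrict each step $[R,G]$ to the faces with at most $d+1$ elements. If $|R|>d+1$, nothing is added. Otherwise add the facets $R\cup T$, where $T$ runs through a shelling of the skeleton $\sx{G\sm R}_{\le d+1-|R|}$. This gives a shelling of the $d$-skeleton of $\sx{V\cup W_m}$ relative to $X$, and skeletons of simplices are shellable.

The Poincar\'e sphere has dimension $3$, depth $4$ over every field, and homotopy depth $2$.
\end{proof}

\section{More stably chordal ideals}

In this section we give classes of componentwise linear ideals for which the factor $J$ is not needed.

\subsection{Alexander duals of shellable and constructible complexes}

Part~(a) below is a form of \cite[Question~6.3]{BF} that is true. It needs only the coning argument, and is the counterpart for chordality of Oh's theorem~\cite{Oh}.

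\begin{Proposition}
\begin{itemize}
\item[\rm(a)] If $X(I)$ is shellable, not necessarily pure, then $\N(u_{n-1}I)$ is chordal.
\item[\rm(b)] If $X(I)$ is pure and constructible, then $I$ is stably chordal.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) The pure skeletons of a shellable complex are shellable \cite[Theorem~2.9]{BW}. So each nonvoid $X(I_{[j]})$ is $(n-j)$-built, and $n-j\le n-1$. Apply Lemmas~\ref{l:basic}(e) and \ref{l:dictionary}(b).

(b) Constructible complexes are homotopy Cohen-Macaulay \cite[Section~11]{Bj}. If $I$ is generated in degree $j$, then $\hdepth X(I)=n-j$, so the last condition of Theorem~\ref{t:stable}(a) holds in every degree from $j$ to $n$.
\end{proof}

In particular, the examples of \cite{BB} are stably chordal but not chordal.

\subsection{Ideals generated in degrees at most four}

A link with many vertices, compared with the degree of the ideal, is automatically simply connected.

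\begin{Lemma}\label{l:small}
Let $L$ be a complex on a ground set $U$ that has dimension at least $2$ and is Cohen-Macaulay over $\ZZ$. Suppose its facets have $|U|-j$ elements, where $|U|\ge2j+1$. Then $L$ is simply connected.
\end{Lemma}

\begin{proof}
Any two facets meet. So the nerve of the facets, which is homotopy equivalent to $L$, has a complete $1$-skeleton. Fix a facet $F_0$ and put $E=U\sm F_0$. The group $\pi_1(L)$ is generated by the classes $\gamma(F,F')$ of the loops $F_0,F,F',F_0$ in the nerve. They satisfy
\begin{align*}
\gamma(F,F')\,\gamma(F',F'')&=\gamma(F,F'')&&\text{if }F\cap F'\cap F''\ne\emptyset,\\
\gamma(F,F')&=1&&\text{if }F_0\cap F\cap F'\ne\emptyset.
\end{align*}
Call two facets adjacent if they differ in one vertex. Links in $L$ are Cohen-Macaulay, hence strongly connected. So two facets containing a vertex $v$ are joined by a sequence of adjacent facets containing $v$. By the first relation, $\pi_1(L)$ is generated by the $\gamma(F,F')$ with $F$ and $F'$ adjacent.

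For such a pair, $|F\cap F'|=|U|-j-1\ge j=|E|$. Hence $\gamma(F,F')=1$ unless $|U|=2j+1$ and $F\cap F'=E$. We may thus assume $|U|=2j+1$. For a facet $F$, put
$$T(F)=\{v\in F:(U\sm F)\cup v\in L\}.$$
Then $\pi_1(L)$ is generated by the $\gamma(E\cup v,E\cup v')$ with $v,v'\in T(F_0)$. If $F_0$ can be chosen with $|T(F_0)|\le2$, then $\pi_1(L)$ is cyclic. It is then trivial, because $H_1(L;\ZZ)=0$.

Otherwise $|T(F)|\ge3$ for every facet $F$. Given $v,v'\in T(F_0)$, choose a third element $v''\in T(F_0)$. The set $T(E\cup v'')$ contains some $w\in E$, so $H=(F_0\sm v'')\cup w$ is a facet. It contains $v$, $v'$ and $w$. Therefore
$$\gamma(E\cup v,E\cup v')=\gamma(E\cup v,H)\,\gamma(H,E\cup v')=1.\qedhere$$
\end{proof}

For the remaining links we use a result of Govc, Marzantowicz, Michalak and Pave\v{s}i\'c \cite[Theorem~4.8]{GMMP}. It follows from their classification that \emph{a connected complex with at most $8$ vertices and $H_1(-;\ZZ)=0$ is simply connected}. Their proof for $8$ vertices is computer-assisted. For degrees at most three we need only the case of $6$ vertices, which they prove by hand.

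\begin{Theorem}[\bf Fr\"oberg's theorem in degrees at most four]\label{t:four}
Let $I$ be generated in degrees at most four. Then $I$ is componentwise linear over every field if and only if it is stably chordal.
\end{Theorem}

\begin{proof}
One direction is Theorem~\ref{t:stable}(c). Conversely, suppose $I$ is componentwise linear over $\ZZ$, and let $I_{[j]}\ne0$ with $j\le4$. By \eqref{e:CWL}, $X(I_{[j]})$ is Cohen-Macaulay over $\ZZ$. Let $L$ be the link of a face $\sigma$, with $\dim L\ge2$. It is connected and has $H_1(L;\ZZ)=0$. On the ground set $U=V\sm\sigma$, its facets have $|U|-j$ elements.

If $|U|\ge2j+1$, then $L$ is simply connected by Lemma~\ref{l:small}. Otherwise $|U|\le8$, and $L$ is simply connected by~\cite{GMMP}. By Hurewicz's theorem, $X(I_{[j]})$ is homotopy Cohen-Macaulay.

For $4<j\le n$ we have $I_{\le j}=I_{\le4}$, so $\hdepth X(I_{\le j})\ge n-4\ge n-j$ by the case just proved. Theorem~\ref{t:stable} now applies.
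\end{proof}

\section{Further questions and remarks}

\begin{Remark}\label{r:bound}
Stable chordality is undecidable. Indeed, let $Q$ be a finite connected $2$-complex, and define $I$ by $X(I)=Q[3]_{\le3}$. This ideal is generated in a single degree. By (I1), (I2), Lemma~\ref{l:depth} and Theorem~\ref{t:stable}, it is stably chordal if and only if $Q$ is simply connected. No algorithm decides the latter~\cite{Ra}. Since chordality is decidable, no computable function of $n$ bounds the number of new variables in Theorem~\ref{t:stable}.

In Theorems~\ref{t:main} and \ref{t:four}, on the other hand, the algebraic conditions are decidable. For fixed $\Lambda$ and given $n$, one can list the finitely many ideals that satisfy them, and search for a value of $m$ that works for all of these. The search terminates by the theorems, so such an $m$ is a computable function of $n$.
\end{Remark}

\begin{Remark}
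In \cite[Question~6.4]{BF} it is asked whether every simplicial deletion preserves $d$-chordality. For stable $d$-chordality the answer is yes. Let $X$ be the dual of a $d$-closure, and put $k=n-d-1$. A simplicial deletion replaces $X$ by $X'_{\le k}$, where $X'$ is an elementary $k$-expansion of $X$. By Lemmas~\ref{l:basic}(d) and \ref{l:depth}, this preserves the condition $\hdepth X\geq k$.
\end{Remark}

\begin{Question}
Can $m$ in Theorem~\ref{t:main} be bounded by a polynomial in $n$? Our use of Whitehead's theorem gives no explicit estimate.
\end{Question}

\begin{Question}
What is the least $j$ for which some square-free monomial ideal has a $j$-linear resolution over every field but is not stably chordal? By Theorem~\ref{t:four} and Example~\ref{x:poincare}, we have $5\le j\le12$.
\end{Question}

\end{document}
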